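\documentclass[reprint,nofootinbib,amsmath,amssymb,aps,pra]{revtex4-2}
\usepackage{amsthm,mathtools,braket,hyperref}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{protocol}{Protocol}
\newcommand{\mc}{\mathcal}
\newcommand{\msf}{\mathsf}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\id}{\mathbf 1}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\proj}[1]{\lvert#1\rangle\langle#1\rvert}
\newcommand{\res}{\gamma_{\msf N,\msf M}}

\begin{document}

\title{Sharp effect and sample complexity of self-consistent entanglement certification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhang recently showed that a noncontextuality test in local dimension $d$ needs $\Theta_d(\gamma^{-(d-1)})$ local effects to certify all states at trace distance at least $\gamma$ from the separable set. The hidden upper and lower constants differ by a factor $d^{\Theta(d)}$. Here, we determine the effect complexity jointly in $d$ and $\gamma$. With absolute constants, it is $[\Theta(1)/(\gamma\min\{d,\log(1/\gamma)\})]^{d-1}$. We also find the leading constant of the base for large $d$ and small $\gamma$, where the base crosses over from $2/(d\gamma)$ to $2/[e\gamma\log(1/\gamma)]$. The proof rests on a dimension-free characterization of the entanglement resolution by the negativity of local pseudo-states. Finally, we treat the open problem of inferring the operational identities from the target data. At fixed $d$, under a quantitative tomographic completeness condition, certification with error probability $\delta$ takes $\Theta(\gamma^{-(d+1)}\log(1/\delta))$ copies. The number of effects therefore multiplies the copy cost of the test with known identities.
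\end{abstract}

\maketitle

\section{Introduction}

An entanglement test is only as reliable as its assumptions about the apparatus. Witnesses presuppose calibrated measurements~\cite{GT}, whereas Bell tests need no calibration but miss some entangled states~\cite{Werner}. Zhang \emph{et al.}~\cite{Z25} introduced a test based on generalized noncontextuality~\cite{Spekkens} that uses only the linear relations, or \emph{operational identities}, among the local effects. In a tomographically complete experiment these relations can be read from the data, and every entangled state is detected by suitable measurements.

The cost of this test was analyzed by Zhang~\cite{Z26}. The main result there is that, in fixed local dimension $d$, detecting all states with trace-distance entanglement at least $\gamma$ takes $n_{\rm opt}=\Theta_d(\gamma^{-(d-1)})$ effects per party. Two questions were left open. The first is the role of the dimension: the bounds of Ref.~\cite{Z26} only place the base $n_{\rm opt}^{1/(d-1)}$ between $\Omega(1/(d^2\gamma))$ and $O(d/\gamma)$, and the lower bound is vacuous for $\gamma\gtrsim d^{-2}$. The second is the number of copies needed when the identities must be learned from the target state. The latter also appears as Problem~IV in the list of Wagner \emph{et al.}~\cite{Wagner}.

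We address both. Our main result is that
\begin{equation}
n_{\rm opt}(d,\gamma)=\left[\frac{\Theta(1)}{\gamma\min\{d,\log(1/\gamma)\}}\right]^{d-1}
\label{eq:headline}
\end{equation}
for all $d\geq2$ and $\gamma\leq1/20$, with absolute constants, and we identify the base up to a factor that tends to one as $d$ and $1/\gamma$ grow. Neither earlier bound has the correct dependence on $d$. The closest geometric result is that of Aubrun and Szarek~\cite{AS}, who used random pure states to show that $e^{\Theta(d)}$ facets approximate the state space up to a constant dilation. Lower bounds for lifted linear and semidefinite approximations are given in Refs.~\cite{Fawzi,GHR}. These works do not determine the base in Eq.~\eqref{eq:headline}.

In Sec.~\ref{sec:res}, we show that the entanglement missed by a measurement family is governed, independently of $d$, by the negativity of its pseudo-states. This also gives the optimal order of both constants in the covering theorem of Ref.~\cite{Z26}. In Sec.~\ref{sec:eff}, we count the effects needed to suppress this negativity and obtain Eq.~\eqref{eq:headline}. In Sec.~\ref{sec:sam}, we show that fully self-consistent certification of well-conditioned states takes $\Theta(\gamma^{-(d+1)}\log(1/\delta))$ copies at fixed $d$. Complete proofs are in the Supplemental Material.

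\section{Preliminaries}

We adopt the framework of Refs.~\cite{Z25,Z26}. A Bell circuit $\mc B=(\msf N,\msf M,\rho)$ consists of a state on $\mathbb C^d\otimes\mathbb C^d$ and finite families of local POVMs, and it produces $p(ab|xy)=\tr[(N_{a|x}\otimes M_{b|y})\rho]$. We write $p\in\mc{NC}(\mc B)$ if
\begin{equation}
p(ab|xy)=\sum_\lambda\pi_\lambda\,\xi^A_\lambda(a|x)\,\xi^B_\lambda(b|y),
\label{eq:nc}
\end{equation}
where $\pi$ is a probability distribution and the conditional distributions $\xi^A_\lambda$ and $\xi^B_\lambda$ obey every linear relation obeyed by the $N_{a|x}$ and the $M_{b|y}$, respectively. Failure of Eq.~\eqref{eq:nc} certifies entanglement.

Alice's \emph{pseudo-states} form the set
\begin{equation}
\mc K_A:=\{F=F^\dagger:\tr F=1,\ \tr(FN_{a|x})\geq0\ \forall a,x\},
\end{equation}
and Bob's set $\mc K_B$ is defined likewise. Let $\mc C_{\msf N,\msf M}$ be the set of density operators that are mixtures of products $F\otimes G$ of pseudo-states. The \emph{entanglement resolution} is
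\begin{equation}
\res:=\sup_{\rho\in\mc C_{\msf N,\msf M}}E_{\rm tr}(\rho),
\end{equation}
where $E_{\rm tr}(\rho)$ is the minimum of $\frac12\norm{\rho-\sigma}_1$ over separable states $\sigma$. The \emph{effect complexity} $n_{\rm opt}(d,\gamma)$ is the least number of effects per party, counted up to rescaling, that achieves $\res<\gamma$. With $P_u=\proj u$, Alice's \emph{covering infidelity} is
\begin{equation}
\epsilon_A:=\max_u\min_{a,x}\left[1-\tr(P_uN_{a|x})/\tr N_{a|x}\right],
\end{equation}
and $\epsilon:=\max\{\epsilon_A,\epsilon_B\}$. Logarithms are natural.

We use four facts from Ref.~\cite{Z26}, namely its Lemma~1 and statements established in the proofs of its Theorem~1 and Lemma~2.
\begin{enumerate}
\item[(F1)] If $\rho\in\mc C_{\msf N,\msf M}$, then $p\in\mc{NC}(\mc B)$. The converse holds for informationally complete measurements.
\item[(F2)] Some $F\in\mc K_A$ has the eigenvalue $-\epsilon_A/(d-1)$. If $d\epsilon_A<1$, no $F\in\mc K_A$ has an eigenvalue below $-\epsilon_A/(1-d\epsilon_A)$. The effects need not form POVMs for this.
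\item[(F3)] With $\mathbb S$ the swap, the Werner state
\begin{equation}
\rho_\gamma=\frac{(d+2\gamma)\id-(1+2d\gamma)\mathbb S}{d(d^2-1)}
\end{equation}
has $E_{\rm tr}=\gamma$ for $0\leq\gamma\leq1/2$. For small $\gamma$, it lies in $\mc C_{\msf N,\msf M}$ whenever $\epsilon_A\geq16d(d+1)\gamma$.
\item[(F4)] The cap of pure states within infidelity $\zeta\leq1$ of a given one has Haar measure $\zeta^{d-1}$ and trace-distance radius $\sqrt\zeta$. At most $(4/\zeta)^{d-1}$ such caps suffice to cover all pure states.
\end{enumerate}

\section{Entanglement resolution}
\label{sec:res}

The covering infidelity controls only the lowest eigenvalue of a pseudo-state. The entanglement that a test misses depends instead on the sum of the negative eigenvalues. Write $F=F_+-F_-$ for the decomposition into positive and negative parts.

\begin{definition}
The \emph{local negativities} are $\nu_A:=\sup_{F\in\mc K_A}\tr F_-$ and $\nu_B:=\sup_{G\in\mc K_B}\tr G_-$. We set $\nu:=\max\{\nu_A,\nu_B\}$.
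\end{definition}

If $\nu<\infty$, then $\mc K_A$ and $\mc K_B$ contain no line. Both families are then informationally complete, and (F1) is an equivalence.

\begin{theorem}
\label{thm:res}
In every dimension and for all finite $\msf N$ and $\msf M$,
\begin{equation}
\frac{\nu}{4+10\nu}\leq\res\leq\nu_A+\nu_B,
\end{equation}
where the left side is read as $1/10$ if $\nu=\infty$.
\end{theorem}

The upper bound comes from sorting the terms of $F\otimes G$ by sign. For the lower bound, we treat many negative eigenvectors of $F$ as a single level of a qubit. We then restore positivity by adding a separable operator on which the qubit swap has zero expectation.

Reference~\cite{Z26} proved $c_d\epsilon\leq\res\leq C_d\epsilon$ with $C_d/c_d$ of order $d^3$, and asked whether this gap can be closed. Theorem~\ref{thm:res} shows that the optimal ratio has order $d^2$.

\begin{corollary}
\label{cor:const}
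Over all finite measurement families in dimension $d$,
\begin{equation}
\liminf_{\epsilon\to0}\frac{\res}{\epsilon}=\Theta(1/d),\quad
\limsup_{\epsilon\to0}\frac{\res}{\epsilon}=\Theta(d).
\end{equation}
\end{corollary}

\section{Effect complexity}
\label{sec:eff}

\subsection{Suppressing the local negativity}

An effect $P_v$ excludes $F$ from $\mc K_A$ when $\bra vF\ket v<0$. Making $\nu_A$ small is therefore a hitting-set problem. Among operators with $\tr F_-=t$, the hardest to exclude are, up to a constant factor, those with a two-valued spectrum,
\begin{equation}
F_{\Pi,t}:=\frac{1+t}{d-k}(\id-\Pi)-\frac tk\Pi,
\end{equation}
where $\Pi$ is a projector of rank $1\leq k\leq d-1$. A Haar-random $P_v$ excludes $F_{\Pi,t}$ with probability
\begin{align}
q_{d,k}(t)&:=\Pr[\mathrm{Bin}(d-1,\theta_k)\geq d-k],\\
\theta_k&:=\frac{(d-k)t}{k+dt}.\nonumber
\end{align}
Let $q_d(t):=\min_kq_{d,k}(t)$.

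\begin{lemma}
\label{lem:count}
Let $d\geq2$ and $0<t\leq1$.

(a) If $\msf N$ has fewer than $1/[d\,q_{d,k}(t)]$ effects, then $F_{\Pi,t}\in\mc K_A$ for some $\Pi$ of rank $k$.

(b) Some family of rank-one projective measurements with $O(d^6/q_d(t))$ effects has $\nu_A<t$.
\end{lemma}

Thus $1/q_d(t)$ is the optimal count up to a polynomial in $d$, at every accuracy. Part (b) combines Gr\"unbaum's centroid inequality~\cite{Grunbaum} with the random hitting sets of Refs.~\cite{HW,BEHW}. A localization step removes the factor $\log(1/t)$ that plain random sampling would cost.

\subsection{Optimal effect complexity}

Theorem~\ref{thm:res} and Lemma~\ref{lem:count} already give Eq.~\eqref{eq:headline}. To obtain the leading constant, we show that the negativities of the two parties add.

\begin{lemma}
\label{lem:two}
There are absolute constants $\ell_0,C_0$ with the following property. Let $\ell\geq\ell_0$, $1\leq k\leq2d/\ell$, and $0<t\leq e^{-\ell}$. If $F_{\Pi,t}\in\mc K_A$ and $F_{\Pi',t}\in\mc K_B$ for rank-$k$ projectors $\Pi,\Pi'$, then $\res\geq2t(1-C_0\ell^{-1/2})$.
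\end{lemma}

Optimizing over the rank gives our main result. Define
\begin{align}
\ell&:=\min\{d,\log(1/\gamma)\},\\
\Lambda&:=\max_{1\leq k\leq d-1}\frac kd\,\gamma^{(k-1)/(d-1)}.
\end{align}

\begin{theorem}
\label{thm:eff}
There is an absolute constant $C$ such that, for all $d\geq2$ and $0<\gamma\leq1/20$,
\begin{equation}
e^{-C/\sqrt\ell}\,\frac{2\Lambda}{\gamma}\leq n_{\rm opt}(d,\gamma)^{\frac1{d-1}}\leq e^{C/\sqrt\ell}\,\frac{2\Lambda}{\gamma}.
\end{equation}
Moreover, $1/(2e\ell)\leq\Lambda\leq2/\ell$. The lower bound applies to arbitrary POVMs, and rank-one projective measurements attain the upper bound.
\end{theorem}

Evaluating $\Lambda$ as $d\to\infty$ and $\gamma\to0$ gives
\begin{equation}
n_{\rm opt}^{\frac1{d-1}}\sim
\begin{cases}
\dfrac{2}{d\gamma},&\gamma\leq2^{1-d},\\[2ex]
\dfrac{2}{e\gamma\log(1/\gamma)},&\log(1/\gamma)=o(d).
\end{cases}
\end{equation}
In the first regime, the limiting pseudo-states have one negative eigenvalue. In the second, they have about $d/\log(1/\gamma)$ of them. In particular, exponentially many effects are needed even at a small constant resolution.

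\section{Sample complexity}
\label{sec:sam}

We now let the identities be unknown. In each round, a protocol chooses settings $(x,y)$, possibly based on earlier rounds, and observes the outcomes on a fresh copy of $\rho$. The devices do not change between rounds, and no other source is available.

Learning the identities from the target relies on tomographic completeness~\cite{Z25}, which we quantify as follows. A state is \emph{$\kappa$-faithful} if all $d^2$ of its operator-Schmidt coefficients are at least $\kappa$ (cf.\ Ref.~\cite{DL}). Fix $d$, $0<\kappa\leq d^{-3}$, and $m_0\geq(64d)^{d-1}$. Each party has $m=\lceil m_0\gamma^{-(d-1)}\rceil$ settings with $d$ outcomes, which is the optimal order. We call a circuit \emph{admissible} if its measurements are rank-one projective with $\epsilon\leq\gamma/(16d)$, as in Theorem~3 of Ref.~\cite{Z26}, and its state is $\kappa$-faithful with $E_{\rm tr}(\rho)\geq\gamma$. We require
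\begin{subequations}
\begin{align}
\Pr(\msf{certify})&\leq\delta&&\text{if }p\in\mc{NC}(\mc B),\label{eq:sound}\\
\Pr(\msf{certify})&\geq1-\delta&&\text{if $\mc B$ is admissible}.
\end{align}
\end{subequations}
Condition~\eqref{eq:sound} is the soundness condition of Refs.~\cite{Z26,Wagner}. It refers to the true, unknown identities, and it must hold for all states and all POVMs in local dimension $d$. Let $N_{\rm sc}(\gamma,\delta)$ be the least number of copies with which one protocol meets both conditions.

Some promise on the state is unavoidable in large dimension. There are entangled states with a local model for all POVMs that uses finitely many hidden values~\cite{Bowles}. Once embedded in a large enough dimension, such a state has the same statistics as a separable state measured with other devices.

\begin{theorem}
\label{thm:sam}
For fixed $d,\kappa,m_0$, all small enough $\gamma$, and $0<\delta\leq1/4$,
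\begin{equation}
N_{\rm sc}(\gamma,\delta)=\Theta\!\left(\gamma^{-(d+1)}\log\frac1\delta\right).
\end{equation}
The upper bound uses no description of the measurements. The lower bound holds for any number of settings, even if the protocol must accept only one known admissible circuit with state $\rho_\gamma$.
\end{theorem}

With supplied identities, the cost is $\Theta_d(\gamma^{-2}\log(1/\delta))$~\cite{Z26}. Inferring them multiplies it by the effect complexity. For qubits, $\gamma^{-2}$ becomes $\gamma^{-3}$.

The lower bound arises because noise of strength $O(\gamma)$, on only the settings near one direction, makes the statistics of $\rho_\gamma$ noncontextual. A sound protocol must rule this out in every direction. For the upper bound, it suffices to locate each effect to accuracy of order $\sqrt\gamma$, which is cheap, and to check its sharpness to accuracy of order $\gamma$. We perform the second task by a best-arm search~\cite{EMM}, which avoids a factor $\log m$.

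\section{Discussion}

We found that local negativity determines the resolution of a finite noncontextuality test up to absolute constants. This fixes the base of the effect complexity in all dimensions, with its leading constant when $d$ and $1/\gamma$ are large. We also found that the effect complexity enters the copy cost linearly once the identities have to be learned.

Several questions remain. Theorem~\ref{thm:eff} leaves a factor $e^{O(d/\sqrt\ell)}$ in $n_{\rm opt}$ itself undetermined. Its hard states depend on the measurements, so it does not settle the dimension dependence for designs tailored to a known state. Theorem~\ref{thm:sam} is tight in $\gamma$ and $\delta$, but we have not determined its dependence on $d$ or $\kappa$. Its protocol is adaptive, and we make no claim about the running time of the classical fit that it uses.

\clearpage
\onecolumngrid
\setcounter{equation}{0}\renewcommand{\theequation}{S\arabic{equation}}
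\setcounter{section}{0}\renewcommand{\thesection}{S\arabic{section}}
\setcounter{lemma}{0}\renewcommand{\thelemma}{S\arabic{lemma}}
\begin{center}{\large\bf Supplemental Material}\end{center}

Below, $\mu$ is the Haar probability measure on pure states and $\norm\cdot$ is the operator norm. A separable \emph{operator} is a nonnegative multiple of a separable state. Implied constants are absolute in Secs.~\ref{sm:res} and~\ref{sm:eff}.

\section{Entanglement resolution}
\label{sm:res}

Both of our constructions of uncertified states use the following observation. Let $X=F\otimes G+Y\geq0$, with $F\in\mc K_A$, $G\in\mc K_B$, and $Y$ separable. Then $X/\tr X\in\mc C_{\msf N,\msf M}$. Suppose that $W$ is nonnegative on separable states and has spectrum in an interval of length $w$. Since $|\tr[W(\rho-\sigma)]|\leq\frac w2\norm{\rho-\sigma}_1$ for any two states,
\begin{equation}
\res\geq\frac{-\tr(WX)}{w\tr X}.
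\label{eq:wit}
\end{equation}

\subsection{Proof of Theorem~\ref{thm:res}}

\paragraph{Upper bound.}
Let $X$ be a mixture of products $F\otimes G$ of unit-trace Hermitian operators with $\tr F_-\leq a$ and $\tr G_-\leq b$. Expanding
\[
F\otimes G=(F_+\otimes G_++F_-\otimes G_-)-(F_+\otimes G_-+F_-\otimes G_+)
\]
gives separable states $\sigma_\pm$ with
\begin{equation}
X=(1+s)\sigma_+-s\sigma_-,\qquad0\leq s\leq a+b+2ab.
\label{eq:split}
\end{equation}
If $X$ is a state, then $\sigma_+=(X+s\sigma_-)/(1+s)$ is within trace distance $s/(1+s)$ of it. This is at most $a+b$, because $2ab\leq(a+b)(a+b+2ab)$.

\paragraph{Lower bound.}
Take $F\in\mc K_A$ with $t=\tr F_->0$, and let $k=\min\{\operatorname{rank}F_-,\lfloor d/2\rfloor\}$. Let $E$ be the part of $F_-$ belonging to its $k$ largest eigenvalues. As $\operatorname{rank}F_-\leq d-1$, we have $s:=\tr E\geq t/2$. Identify a $2k$-dimensional subspace of Alice's space with $\mathbb C^2\otimes\mathbb C^k$ so that $E=s\proj0\otimes\tau$, where $\tau$ is a full-rank state. Choose any qubit subspace for Bob.

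Let $W$ be the swap of the two qubits, tensored with $\id_k$ and extended by zero. It is nonnegative on separable states and has spectrum in $[-1,1]$. Averaging the rank-one operators of the vectors $(\ket0+e^{i\phi}\ket1)\otimes(\ket0-e^{i\phi}\ket1)$ over $\phi$ gives the separable operator
\[
Z=\proj{00}+\proj{11}+(\ket{01}-\ket{10})(\bra{01}-\bra{10}),
\]
which has trace $4$ and zero swap expectation. Put
\[
X=F\otimes\proj0+(F_--E)\otimes\proj0+sZ\otimes\tau=(F_+-E)\otimes\proj0+sZ\otimes\tau .
\]
Since $Z\geq\proj{00}$, we have $X\geq0$, and $\tr X=1+t+3s$. The compression of $W$ to Bob's vector $\ket0$ is the projector onto the support of $E$, so $\tr(WX)=-s$. Equation~\eqref{eq:wit} yields
\[
\res\geq\frac{s}{2(1+t+3s)}\geq\frac t{4+10t}.
\]
Taking the supremum over $F$, and repeating the argument for Bob, completes the proof.

\subsection{Proof of Corollary~\ref{cor:const}}

By (F2), $\epsilon/(d-1)\leq\nu\leq(d-1)\epsilon/(1-d\epsilon)$. Theorem~\ref{thm:res} then places both limits in $[1/(4(d-1)),\,2(d-1)]$. We give families, used by both parties, that attain each order.

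First take the family of Lemma~\ref{lem:count}(b), proved below, and let $t\to0$. Then $\res\leq2t$ and $\epsilon\leq(d-1)t\to0$. Since $q_{d,k}(t)$ vanishes to order $t^{d-k}$, we have $q_d(t)=\theta_1^{d-1}$ for small $t$. The $n$ rank-one effects satisfy $n\epsilon^{d-1}\geq1$ by (F4). Hence $\epsilon\geq\theta_1[O(d^6)]^{-1/(d-1)}=\Omega(dt)$, and $\res/\epsilon=O(1/d)$.

Next fix $u$ and let $s\to0$. Let $P$ range over a finite set of pure states with covering infidelity at most $s$, and use the measurements $\{Q,\id-Q\}$ with $Q=(P+sP_u)/4$. Then $\epsilon\leq1-(1-s)/(1+s)\leq2s$. The operator $F=[1+(d-1)s]P_u-s(\id-P_u)$ satisfies $0\leq\tr(FQ)\leq1$ for all these $Q$, so $\nu\geq(d-1)s$. Theorem~\ref{thm:res} gives $\res/\epsilon\geq(d-1)/8-o(1)$.

\section{Effect complexity}
\label{sm:eff}

For Hermitian $H$, let $S_H:=\{P_v:\bra vH\ket v<0\}$.

\begin{lemma}
\label{lem:vol}
If $\Pi$ has rank $k$, then $\mu(S_{F_{\Pi,t}})=q_{d,k}(t)$. Every unit-trace Hermitian $F$ with $\tr F_-=t>0$ has $\mu(S_F)\geq e^{-2}q_d(t)$.
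\end{lemma}

\begin{proof}
Let $F$ have negative eigenvalues $-b_1,\dots,-b_k$ and nonnegative eigenvalues $a_1,\dots,a_{d-k}$. In its eigenbasis, the squared amplitudes of a Haar-random vector are distributed as $(yw,(1-y)w')$. Here $y\sim\mathrm{Beta}(d-k,k)$, the vectors $w,w'$ are uniform on their probability simplices, and all three are independent. Thus
\[
\bra vF\ket v=y\,(a\cdot w)-(1-y)\,(b\cdot w').
\]
For $F_{\Pi,t}$ this is negative exactly when $y<\theta_k$, an event of probability $q_{d,k}(t)$.

Gr\"unbaum's inequality~\cite{Grunbaum} states that a closed half-space containing the centroid of a convex body contains at least a fraction $1/e$ of its volume. Hence each of the events $a\cdot w\leq(1+t)/(d-k)$ and $b\cdot w'\geq t/k$ has probability at least $1/e$. Together with $y<\theta_k$, they imply $P_v\in S_F$.
\end{proof}

The sets $S_H$ are cut out by homogeneous half-spaces of $\mathbb R^{d^2}$, so their VC dimension is at most $d^2$. The $\varepsilon$-net theorem~\cite{HW,BEHW} then states that, for any probability measure,
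\begin{equation}
O\!\left(\varepsilon^{-1}\left[d^2\log(2/\varepsilon)+\log(1/\beta)\right]\right)
\label{eq:vc}
\end{equation}
independent samples meet every $S_H$ of measure at least $\varepsilon$, except with probability $\beta$. We localize this bound by sampling first and repairing afterwards, in the spirit of Rogers~\cite{Rogers}.

\begin{lemma}
\label{lem:hit}
Consider a family of sets $S_H$, each of measure at least $q$ and each contained in some cap of infidelity $\zeta\leq1$. Some set of $O\big(d^2q^{-1}\log[2(4\zeta)^{d-1}/q]\big)$ pure states meets all of them.
\end{lemma}

\begin{proof}
Cover the pure states by $J\leq(4/\zeta)^{d-1}$ caps of infidelity $\zeta$ and double their radii. The enlarged caps $B_j$ have a common measure $V\leq(4\zeta)^{d-1}$, so $JV\leq16^{d-1}$. Every member of the family lies inside some $B_j$.

Set $n_0=\lceil C'd^2(V/q)\log(2V/q)\rceil$ with $C'$ large. By Eq.~\eqref{eq:vc}, $n_0$ uniform points of $B_j$ meet all members inside $B_j$, except with probability $16^{-d}$. Now draw $\lceil2n_0/V\rceil$ Haar-random points. By the Chernoff bound, fewer than $n_0$ land in $B_j$ with probability at most $e^{-n_0/4}\leq16^{-d}$. Those that land there are independent and uniform in $B_j$. So some member inside $B_j$ is missed with probability at most $2\cdot16^{-d}$, and in that case we add $n_0$ points that meet all such members. The expected total is at most $\lceil2n_0/V\rceil+2\cdot16^{-d}Jn_0\leq4n_0/V$.
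\end{proof}

\subsection{Proof of Lemma~\ref{lem:count}}

\paragraph{Part (a).}
Choose $\Pi$ Haar-randomly. If $\tr(F_{\Pi,t}Q)<0$ for an effect $Q$, then one of the $d$ vectors in a fixed eigenbasis of $Q$ lies in $S_{F_{\Pi,t}}$. This has probability at most $d\,q_{d,k}(t)$. By a union bound over the effects, some $\Pi$ violates no constraint.

\paragraph{Part (b).}
It suffices to find $O(d^4\log d/q_d(t))$ pure states that meet $S_F$ for every unit-trace $F$ with $\tr F_-=t$. Indeed, completing each to a basis multiplies the count by $d$. The resulting $\mc K_A$ is closed and convex, contains $\id/d$, and has no element with $\tr F_-=t$. So all its elements have $\tr F_-<t$, it is compact, and $\nu_A<t$.

Put $K=(2d^2)^d$. If $t\geq1/K$, apply Lemmas~\ref{lem:vol} and~\ref{lem:hit} with $\zeta=1$. Since $q_{d,k}(t)\geq\theta_k^{d-1}\geq[t/(2d)]^{d-1}$, the logarithm in Lemma~\ref{lem:hit} is $O(d^2\log d)$, as required.

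If $t<1/K$, set $\zeta=Kt$. Let $-b$ be the lowest eigenvalue of $F$, with eigenvector $u$, so that $b\geq t/(d-1)$. Define
\[
H=F_+-bP_u+(b/\zeta)(\id-P_u)\geq F.
\]
Then $S_H\subseteq S_F$, and $S_H$ lies in the cap of infidelity $\zeta$ around $u$. Let $a_2,\dots,a_d$ be the eigenvalues of $F_+$ on $u^\perp$, which sum to $1+t$. The squared amplitudes of a Haar-random vector are proportional to independent unit exponentials $g_i$, so
\[
\mu(S_H)=\Pr\Big[g_1>\sum_{i\geq2}\Big(\frac1\zeta+\frac{a_i}b\Big)g_i\Big]=\prod_{i=2}^d\Big(1+\frac1\zeta+\frac{a_i}b\Big)^{-1}.
\]
If $F_-$ has rank one, then $b=t$, and the $d-1$ terms in parentheses in the product have mean $[1+dt+(d-1)/K]/[(d-1)t]\leq(1+d/K)/\theta_1$. The AM--GM inequality gives $\mu(S_H)\geq\theta_1^{d-1}/e$. Otherwise some $a_i$ vanishes. Its term is at most $2/(Kt)$ and each other term is at most $2d/t$, so
\[
\mu(S_H)\geq\frac{Kt}2\Big(\frac t{2d}\Big)^{d-2}\geq(dt)^{d-1}\geq\theta_1^{d-1}.
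\]
Apply Lemma~\ref{lem:hit} to the sets $S_H$ with $q=\theta_1^{d-1}/e\geq q_d(t)/e$. Since $\theta_1\geq t/2$, the logarithm is $O(d\log K)=O(d^2\log d)$.

\subsection{Proof of Lemma~\ref{lem:two}}

\paragraph{A witness on $\mathbb C^3\otimes\mathbb C^2$.}
For $0<r\leq1$, let $w_r$ be the partial transpose, on the second factor, of $\proj{\psi_1}+\proj{\psi_2}$, where $\ket{\psi_1}=\ket{00}-r\ket{11}$ and $\ket{\psi_2}=\ket{01}-r\ket{20}$. Explicitly,
\[
w_r=\proj0\otimes\id_2+r^2(\proj{11}+\proj{20})-r(\ket{01}\bra{10}+\ket{00}\bra{21}+\text{h.c.}),
\]
so its spectrum lies in $[-r,1+r]$. For every complex $z\neq0$, $w_1$ has zero expectation in the product vector $(1,1/\bar z,\bar z)\otimes(1,z)$. The six components $1,z,1/\bar z,z/\bar z,\bar z,|z|^2$ are linearly independent functions of $z$. These vectors therefore span $\mathbb C^6$, which is the spanning property of Ref.~\cite{LKCH}.

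Consequently there is a fixed separable operator $Z_1\geq\id_6$ with $\tr(w_1Z_1)=0$. Let $D=\operatorname{diag}(1,1/r,1/r)\otimes\id_2$. Since $Dw_rD=w_1$, the separable operator $Z_r=DZ_1D$ satisfies
\begin{equation}
Z_r\geq\proj0\otimes\id_2,\qquad\tr(w_rZ_r)=0,\qquad\tr Z_r=O(r^{-2}).
\label{eq:Zr}
\end{equation}

\paragraph{Two orthogonal copies.}
Write $F=F_{\Pi,t}$, $G=F_{\Pi',t}$, and $j=\lfloor(d-3k)/2\rfloor$. Choose orthogonal subspaces $A'\cong\mathbb C^3\otimes\mathbb C^k$ and $A''\cong\mathbb C^2\otimes\mathbb C^j$ of Alice's space, with $\Pi=\proj0\otimes\id_k$ inside $A'$. Choose $B'$ and $B''$ likewise. Let $W$ equal $w_r\otimes\id_{kj}$ on $A'\otimes B''$, the same operator with the parties exchanged on $A''\otimes B'$, and zero elsewhere. Each block is a partial transpose of a positive operator, and the blocks are orthogonal. So $W$ is nonnegative on separable states and has spectrum in $[-r,1+r]$.

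Put $f=k(1+t)/(d-k)$ and $g=2j(1+t)/(d-k)$. The bound $k\leq2d/\ell$ gives $f=O(1/\ell)$ and $1-8/\ell\leq g\leq2$. Restricting $F\otimes G$ to $A'\otimes B''$ and tracing out $\mathbb C^k\otimes\mathbb C^j$ leaves $\operatorname{diag}(-t,f,f)\otimes g\id_2/2$. The other block is symmetric, so
\[
\tr[W(F\otimes G)]=-2g(t-r^2f).
\]

\paragraph{Restoring positivity.}
The negative part of $F\otimes G$ is $F_-\otimes G_++F_+\otimes G_-$. Let $G_+^\perp$ be the part of $G_+$ orthogonal to $B''$. By Eq.~\eqref{eq:Zr},
\[
F_-\otimes G_+\leq Y_1:=\frac{tg}2\,Z_r\otimes\frac{\id_{kj}}{kj}+F_-\otimes G_+^\perp,
\]
where the first term acts on $A'\otimes B''$. The second term is supported where $W$ vanishes. Hence $Y_1$ is separable, $\tr(WY_1)=0$, and $\tr Y_1=O(t/r^2)$. Define $Y_2$ symmetrically. Then $X=F\otimes G+Y_1+Y_2\geq0$, and Eq.~\eqref{eq:wit} gives
\[
\res\geq\frac{2g(t-r^2f)}{(1+2r)[1+O(t/r^2)]}.
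\]
Take $r^2=t\sqrt\ell$. As $t\leq e^{-\ell}$, each of $r$, $r^2f/t$, and $t/r^2$ is $O(\ell^{-1/2})$, which proves the lemma.

\subsection{Proof of Theorem~\ref{thm:eff}}

Let $L=\log(1/\gamma)$ and $\alpha=(k-1)/(d-1)\leq k/d$, and let $h$ be the binary entropy in nats. The function $k\mapsto k\gamma^\alpha$ increases up to $k=(d-1)/L$ and decreases afterwards. An integer maximizer therefore has $k/d\leq1/L+1/d\leq2/\ell$, so $\Lambda\leq2/\ell$. The choice $k=\lceil(d-1)/L\rceil$ has $k/d\geq1/(2\ell)$ and $\gamma^\alpha\geq1/e$, so $\Lambda\geq1/(2e\ell)$. We also use the binomial tail bounds
\begin{equation}
\theta_k^{d-k}\leq q_{d,k}(t)\leq\binom{d-1}{k-1}\theta_k^{d-k}\leq\big[e^{h(\alpha)}\theta_k^{1-\alpha}\big]^{d-1}.
\label{eq:tail}
\end{equation}
Polynomial factors in $d$ contribute only $e^{O(\ell^{-1/2})}$ to a $(d-1)$th root.

\paragraph{Upper bound.}
Give both parties the family of Lemma~\ref{lem:count}(b) with $t=\gamma/2$. Then $\res<\gamma$ by Theorem~\ref{thm:res}. For every $k$, Eq.~\eqref{eq:tail} and $k/d\geq\alpha$ give
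\[
t\,q_{d,k}(t)^{-1/(d-1)}\leq t^\alpha\Big[\frac d{d-1}\,\frac{k/d+t}{1-\alpha}\Big]^{1-\alpha}\leq\frac d{d-1}\,e^{h(\alpha)}\Big(\frac kd+t\Big)t^\alpha.
\]
If $\alpha\leq\ell^{-2/3}$, then $h(\alpha)=O(\ell^{-1/2})$ and $(k/d+t)t^\alpha\leq\Lambda+e^{-\ell}\leq\Lambda(1+2e\ell e^{-\ell})$. If $\alpha>\ell^{-2/3}$, the right side is at most $8e^{-\ell^{1/3}}\leq16e\ell e^{-\ell^{1/3}}\Lambda$. In both cases it is at most $\Lambda e^{O(\ell^{-1/2})}$, which proves the upper bound.

\paragraph{Lower bound.}
Let $k$ attain $\Lambda$, so that $\alpha\leq2/\ell$. If $\ell\geq\max\{\ell_0,4C_0^2\}$, set $t=\gamma/[2(1-C_0\ell^{-1/2})]\leq e^{-\ell}$. Otherwise $\ell$ is bounded, and we set $t=8\gamma$. In both cases $\gamma/2\leq t\leq(\gamma/2)e^{O(\ell^{-1/2})}$.

Suppose that both parties have fewer than $1/[d\,q_{d,k}(t)]$ effects, and apply Lemma~\ref{lem:count}(a) to each. In the first case, Lemma~\ref{lem:two} gives $\res\geq\gamma$. In the second, Theorem~\ref{thm:res} gives $\res\geq8\gamma/(4+80\gamma)\geq\gamma$. Hence $n_{\rm opt}\geq1/[d\,q_{d,k}(t)]$. Finally, Eq.~\eqref{eq:tail} and $\theta_k\leq dt/k$ give
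\[
q_{d,k}(t)^{-1/(d-1)}\geq e^{-h(\alpha)}\,\frac kd\,t^{\alpha-1}\geq e^{-h(\alpha)}2^{-\alpha}\frac\Lambda t\geq\frac{2\Lambda}\gamma e^{-O(\ell^{-1/2})}.
\]

\section{Sample complexity}

In this section, constants may depend on $d$, $\kappa$, and $m_0$, and $\gamma$ is sufficiently small. Statements about Alice apply equally to Bob.

A \emph{frame} is a choice of $d^2$ labels $(a,x)$ and $d^2$ labels $(b,y)$. Call the corresponding effects $N_i$ and $M_j$, and set $R_{ij}=\tr[(N_i\otimes M_j)\rho]$. Write $s_{\min}$ for the smallest singular value.

\begin{lemma}
\label{lem:frame}
There are a constant $\kappa'>0$ and a fixed list of $O(m)$ frames such that every admissible circuit has $s_{\min}(R)\geq4\kappa'$ for some frame in the list.
\end{lemma}

\begin{proof}
Fix a basis of pure states $Q_1,\dots,Q_{d^2}$ for the Hermitian operators. Choose $s_1,\lambda>0$ so that moving each $Q_i$ by trace distance at most $2s_1$ keeps the Gram matrix above $\lambda\id$. A frame of this kind on both sides has $s_{\min}(R)\geq\lambda\kappa=:4\kappa'$.

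In an admissible circuit, the ball of radius $s_1$ about $Q_i$ is covered by caps of infidelity $\gamma/(16d)$ centered at effects within $2s_1$ of $Q_i$. By (F4), there are $\Omega(\gamma^{-(d-1)})=\Omega(m)$ such effects. The good frames therefore include a product of $2d^2$ label sets, each of density $\Omega(1)$. There are at most $2^{2d^3m}$ such products. By a union bound, $O(m)$ uniformly random frames meet all of them with positive probability.
\end{proof}

Suppose that $s_{\min}(R)\geq\kappa'$ in some circuit. Then the $N_i$ form a basis, with $\kappa'|\omega|/d\leq\norm{\sum_i\omega_iN_i}\leq d|\omega|$ for all $\omega\in\mathbb R^{d^2}$. The operational identities are generated by the expansions
\begin{equation}
N_{a|x}=\sum_i\omega_i(a|x)N_i,\qquad\omega(a|x)=\big(\tr[(N_{a|x}\otimes M_j)\rho]\big)_j\,R^{-1}.
\label{eq:coord}
\end{equation}
The row vectors $\omega(a|x)$ lie in a ball of constant radius, and each depends on $O(1)$ observable probabilities. By Hoeffding's inequality, those of one setting can be estimated to accuracy $s\leq1$, with failure probability $\beta\leq1/4$, from $O(s^{-2}\log(1/\beta))$ fresh copies. We project all estimates onto that ball.

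The following protocol is a finite-copy form of the cut-to-your-cloth technique of Ref.~\cite{Z25}. It uses constants $s_0$, $C_1$, and $c\leq1$, fixed below in this order, and the accuracy $\eta=c\gamma$. If a required choice does not exist, it returns $\msf{inconclusive}$.

\begin{protocol}[Certification with inferred identities]\leavevmode
\begin{enumerate}
\item Estimate $R$ to accuracy $\kappa'/2$ in operator norm for each frame of Lemma~\ref{lem:frame}. Keep a frame whose estimate has $s_{\min}\geq3\kappa'$, and estimate its $R$ again to accuracy $\eta$.
\item For both parties, estimate every coordinate vector $\omega$ to accuracy $\sqrt\eta$.
\item For each party, choose a maximal $s_0$-separated subset of these estimates, and call the $O(1)$ settings involved \emph{anchors}. Estimate all coordinate vectors of the anchors to accuracy $\eta$.
\item Choose an admissible circuit $\mc B^\circ=(\msf N^\circ,\msf M^\circ,\rho^\circ)$ whose matrix $R^\circ$ and coordinates $\omega^\circ$, in the kept frame, agree with these estimates to the stated accuracies. Define the linear map $T$ by $T(N_i)=N_i^\circ$, and the \emph{defect} of setting $x$ by $D_x=\max_a\min_v\norm{T(N_{a|x})-P_v}$.
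\item For each party, run a test that passes if $\max_xD_x\leq C_1\eta$ and fails if $\max_xD_x\geq3C_1\eta$. Return $\msf{certify}$ if both tests pass, and $\msf{inconclusive}$ otherwise.
\end{enumerate}
\end{protocol}

\subsection{Upper bound in Theorem~\ref{thm:sam}}

\paragraph{Copy count.}
Steps 1--3 meet all their accuracies with probability at least $1-\delta/2$ using $O(m\eta^{-1}\log(m/\delta)+\eta^{-2}\log(1/\delta))$ copies. On that event, $s_{\min}(R)$ and $s_{\min}(R^\circ)$ are at least $\kappa'$.

For step 5, note that $T(N_{a|x})=\sum_i\omega_i(a|x)N_i^\circ$ with known $N_i^\circ$. So $O(\eta^{-2})$ fresh copies estimate $D_x$ to within $C_1\eta/2$ with probability at least $0.9$. Say that such a trial \emph{flags} $x$ if the estimate exceeds $2C_1\eta$. The flag probability is at most $0.1$ if $D_x\leq C_1\eta$, and at least $0.9$ if $D_x\geq3C_1\eta$.

Given $m$ Bernoulli sources, median elimination~\cite{EMM} uses $O(m\log(1/\beta))$ trials to return one whose mean is within $0.2$ of the largest, except with probability $\beta$. We apply it with $\beta=\delta/8$, run $O(\log(1/\delta))$ further trials on the returned setting, and fail if most of them flag. Both tests then behave as specified with probability at least $1-\delta/2$. As $\eta\log m=O(1)$, the total number of copies is
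\[
O(m\eta^{-2}\log(1/\delta))=O(\gamma^{-(d+1)}\log(1/\delta)).
\]
We now work on the event, of probability at least $1-\delta$, that all estimates and tests are correct. The implied constants in the next two paragraphs do not depend on $c$.

\paragraph{Completeness.}
Let $\mc B$ be admissible. Step 1 succeeds by Lemma~\ref{lem:frame}, and step 4 succeeds because $\mc B$ itself is a candidate.

Polynomials of degree at most two in the entries of $P$, restricted to pure states, form a finite-dimensional space of Lipschitz functions. There is thus a constant $L_d$ such that each such $\varphi$ has Lipschitz constant at most $L_d\sup|\varphi|$. On any net of radius $1/(2L_d)$, the maximum of $|\varphi|$ is therefore at least $\frac12\sup|\varphi|$. The anchor effects form a net of radius $d(s_0+2\sqrt\eta)+\sqrt\epsilon$. With $s_0=1/(4dL_d)$, this is at most $1/(2L_d)$ for small $\gamma$.

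If $P$ is an anchor effect, then $T(P)$ is within $2d\eta$ of the corresponding rank-one projector of $\mc B^\circ$. Hence
\[
\norm{T(P)^2-T(P)}=O(\eta),\qquad|\tr T(P)-1|=O(\eta).
\]
Applying the preceding paragraph to $\tr T(P)-1$ and to each entry of $T(P)^2-T(P)$ extends both bounds to all pure states $P$. Every eigenvalue of $T(P)$ is then within $O(\eta)$ of $0$ or $1$, and exactly one is near $1$. So $D_x\leq C_1\eta$ for all $x$, where this bound defines $C_1$, and the protocol certifies.

\paragraph{Soundness.}
Let $\mc B$ be arbitrary and suppose that the protocol certifies. By step 5, there are pure states $P_{a|x}$ with $\norm{T(N_{a|x})-P_{a|x}}\leq3C_1\eta$. By steps 2 and 4, $\norm{T(N_{a|x})-N^\circ_{a|x}}=O(\sqrt\eta)$. The $P_{a|x}$ thus form a net of radius $\sqrt{\gamma/(16d)}+O(\sqrt{c\gamma})$. For small $c$, their covering infidelity is at most $\gamma/(8d)$. Summing over the outcomes of one anchor also gives $\norm{T(\id)-\id}=O(\eta)$.

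Assume that a model of the form~\eqref{eq:nc} exists. Define Hermitian $F_\lambda$ by $\tr(F_\lambda N_i^\circ)=\xi^A_\lambda(i)$ on the frame labels, and $G_\lambda$ likewise. These operators have norm $O(1)$. The response functions obey the identities in Eq.~\eqref{eq:coord}, so
\[
\tr[F_\lambda T(N_{a|x})]=\xi^A_\lambda(a|x)\geq0,\qquad\tr[F_\lambda T(\id)]=1.
\]
Hence $\tr(F_\lambda P_{a|x})\geq-O(\eta)$ and $\tr F_\lambda=1+O(\eta)$. Adding $O(\eta)\id$ and normalizing gives a unit-trace $F'_\lambda$, within $O(\eta)$ of $F_\lambda$, that is nonnegative on every $P_{a|x}$. By (F2),
\[
\tr(F'_\lambda)_-\leq(d-1)\frac{\gamma/(8d)}{1-\gamma/8}\leq\frac\gamma7,
\]
and the same holds for $G'_\lambda$. By Eq.~\eqref{eq:split}, the operator $X'=\sum_\lambda\pi_\lambda F'_\lambda\otimes G'_\lambda$ satisfies $\frac12\norm{X'-\sigma_+}_1\leq s\leq\gamma/3$ for a separable state $\sigma_+$.

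On the other hand, $X=\sum_\lambda\pi_\lambda F_\lambda\otimes G_\lambda$ has $\tr[X(N_i^\circ\otimes M_j^\circ)]=R_{ij}=R^\circ_{ij}+O(\eta)$. The frame of $\mc B^\circ$ is well conditioned, so $\norm{X-\rho^\circ}_1=O(\eta)$. Also $\norm{X-X'}_1=O(\eta)$. Therefore $E_{\rm tr}(\rho^\circ)\leq\gamma/3+O(c\gamma)<\gamma$ for small $c$. This contradicts the admissibility of $\mc B^\circ$, so $p\notin\mc{NC}(\mc B)$.

\subsection{Lower bound in Theorem~\ref{thm:sam}}

We use a change of measure of the kind familiar from bandit lower bounds~\cite{MT}. The operator-Schmidt coefficients of $\rho_\gamma$ are $1/d$ and $(1+2d\gamma)/[d(d^2-1)]$, so it is $\kappa$-faithful. By (F4) and the choice of $m_0$, admissible circuits with this state exist. Let $\mc B$ be any one of them, and put $\epsilon_1=16d(d+1)\gamma$.

For a pure state $u$, let $\mc X_u$ be the set of Alice's settings that contain a projector within infidelity $\epsilon_1$ of $u$. Form $\mc B_u$ from $\mc B$ by the replacement
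\[
N_{a|x}\mapsto(1-2\epsilon_1)N_{a|x}+2\epsilon_1\id/d\qquad(x\in\mc X_u).
\]
Every effect of Alice in $\mc B_u$ has unit trace and overlap at most $1-\epsilon_1$ with $P_u$. By (F3) and (F1), the statistics of $\mc B_u$ lie in $\mc{NC}(\mc B_u)$. A valid protocol thus certifies $\mc B$ with probability at least $1-\delta$, and each $\mc B_u$ with probability at most $\delta$.

The two circuits have the same statistics for $x\notin\mc X_u$. For $x\in\mc X_u$, the outcome distribution $p$ becomes $p'=(1-2\epsilon_1)p+2\epsilon_1/d^2$. When $\gamma\leq1/8$, all entries of $p$ and $p'$ lie in $[1/(2d^2),3/(2d^2)]$, so
\[
D_{\rm KL}(p\Vert p')\leq\sum_{a,b}\frac{(p-p')^2}{p'}\leq2\epsilon_1^2.
\]
Let $n_x$ be the expected number of rounds with setting $x$ when the protocol runs on $\mc B$. The chain rule for the relative entropy of the transcript, followed by data processing, gives
\[
(1-2\delta)\log\frac{1-\delta}\delta\leq2\epsilon_1^2\sum_{x\in\mc X_u}n_x\qquad\text{for every }u.
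\]
The $n_x$ do not depend on $u$. For Haar-random $u$, (F4) gives $\Pr[x\in\mc X_u]\leq d\epsilon_1^{d-1}$. Averaging over $u$ yields
\[
\sum_xn_x\geq\frac{(1-2\delta)\log[(1-\delta)/\delta]}{2d\,[16d(d+1)\gamma]^{d+1}}=\Omega\big(\gamma^{-(d+1)}\log(1/\delta)\big).
\]
The number of settings played no role in this estimate, and completeness was used only for $\mc B$. This completes the proof of Theorem~\ref{thm:sam}.

\end{document}
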